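# The largest direct detection rate of neutralino dark matter at given neutralino and chargino masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize analytically the tree-level Higgs-exchange cross section of the lightest minimal supersymmetric neutralino on a nucleon, over all complex gaugino and higgsino masses. We do this at fixed neutralino mass $m\ge m_Z$, and also for any $m$ with a lower limit $C\ge(m^2+4m_Z^2)^{1/2}$ on the chargino mass. In both cases the exact answer is the maximum of an explicit function of one real variable. It is reached without CP violation, and every smaller positive value also occurs. With heavy scalars the cross section is below $4.0\times10^{-44}(1+\sin2\beta)\ {\rm cm}^2$, and the germanium rate is below 0.065 events/kg/day.

---

Gondolo and Bergström [1,2] showed that ${\rm b}\to{\rm s}\gamma$ leaves room for neutralinos giving 10 events/kg/day in germanium, although their generic scans had missed all such models. They argued that only the extreme values of a prediction are meaningful. An analytic extremization appeared out of reach, and they asked whether the empty parts of their plots hide further models.

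The later determinations of the largest spin-independent cross section known to us are again numerical [3–5]. So are the studies of CP phases, which find both enhancement and suppression [6,7]. It is well known that the cross section peaks at large gaugino–higgsino mixing [5,8]. Analytic work has concentrated on lower limits and blind spots [5,9,10], or on expansions in small mixing [11]. Closest in aim to ours are the upper limits on spin-dependent scattering in [12,13].

Here we carry out the extremization for Higgs exchange, the process responsible for the high rates in [1]. We make no expansion in the mixing and allow arbitrary phases. Our main result is the exact range of the cross section when the chargino mass is bounded from below. We have not found this range, or the simpler one at fixed neutralino mass, in the literature.

We work in the minimal supersymmetric standard model with independent complex $M_1,M_2,\mu$ and with $\tan\beta>1$. We use units $m_Z=1$ and write

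$$a=m_W^2=c_W^2,\quad \rho=\frac{a}{1-a},\quad s=\sin\beta,\quad c=\cos\beta,\quad S=\sin2\beta,\quad q=s^2-c^2 .$$

The only numerical input to the proofs is $a\le4/5$. With $e=(-s_W,c_W)^T$, $k=(c,-s)^T$ and the Pauli matrix $\sigma_1$, the neutralino and chargino mass matrices are

$$\mathcal M=\begin{pmatrix}{\rm diag}(M_1,M_2)&ek^T\\ ke^T&-\mu\sigma_1\end{pmatrix},\qquad X=\begin{pmatrix}M_2&\sqrt{2a}\,s\\ \sqrt{2a}\,c&\mu\end{pmatrix}.\tag{1}$$

Opposite rephasings of gauginos and higgsinos make $\mu\ge0$. The lightest neutralino, of mass $m>0$, is a unit vector $n=(g_1,g_2,h_d,h_u)^T$ with $\mathcal Mn=mn^*$. We put $h=(h_d,h_u)^T$, $z=c_Wg_2-s_Wg_1$ and $\zeta=g_2/c_W$. The chargino masses are the roots $x\ge0$ of

$$\det(X^\dagger X-x^2)=(|M_2|^2-x^2)(\mu^2-x^2)-2a(x^2+S\mu\,{\rm Re}M_2)+a^2S^2 .\tag{2}$$

We compute the scattering from exchange of the two CP-even Higgs bosons, with mass matrix $\mathcal M_H^2$. Let $f_d$ and $f_u$ be the fractions of the nucleon mass $m_N$ coupled to the two doublets, and let $f=f_d+f_u$. Define $A$ and $B$ by

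$$\frac{m_h^2}{f}\,(\mathcal M_H^2)^{-1}\begin{pmatrix}f_d/c\\ f_u/s\end{pmatrix}=A\begin{pmatrix}c\\ s\end{pmatrix}+B\begin{pmatrix}s\\ c\end{pmatrix}.\tag{3}$$

With $\tilde k=(s,-c)^T$, the standard cross section [5,13] becomes

$$\sigma=\sigma_0\Big(\frac{m}{m+m_N}\Big)^2\mathcal A^2,\qquad \mathcal A=-2\,{\rm Re}\big[z\,(Ak+B\tilde k)\cdot h\big].\tag{4}$$

Here $\sigma_0=f^2m_N^4m_Z^2/(\pi v^4m_h^4)=8.0\times10^{-44}\ {\rm cm}^2$ for $f=0.30$, $v=246$ GeV and $m_h=125.1$ GeV.

We hold $\tan\beta$, $A$ and $B$ fixed. The decoupling limit is $A=1$, $B=0$. If $\mathcal M_H^2$ has its tree-level form plus a stop correction $\delta\ge0$ in the $uu$ entry, then, with a common positive factor,

$$A\propto f m_A^2-f_d\delta/q,\qquad B\propto f_d(1+\delta/q)\tan\beta+f_u\cot\beta .$$

Both are therefore nonnegative whenever $qm_A^2\ge f_d\delta/f$. We assume $A,B\ge0$. For other signs all our upper limits hold with $|A|$ and $|B|$.

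Our results are expressed through one function. For $\mu>m$ let

$$\Delta=\mu^2-m^2,\qquad P=\frac{m+\mu S}{\Delta},\qquad \tilde P=\frac{\mu+mS}{\Delta},\qquad N=\frac{1+2mP}{\Delta},$$

$$F(\mu,\gamma)=\frac{2(AP+B\tilde P)}{1+\rho(1-\gamma)^2+N}.\tag{5}$$

Each of $P,\tilde P,N$ decreases from $\infty$ to 0 as $\mu$ grows.

**Result I.** *For every $m$ and all complex $M_1,M_2,\mu$,*

$$|\mathcal A|\le F_{\rm I}=\max_{\mu>m}F(\mu,1).\tag{6}$$

*For $m\ge m_Z$, every value in $(0,F_{\rm I}]$ is attained with real $M_1=M_2>0$, $\mu>0$ and a chargino heavier than the neutralino. If $|\mu|\ge\mu_0\ge m$ and $|M_2|\ge M_0>m$, then also*

$$|\mathcal A|\le\sup_{\mu>\mu_0}F\Big(\mu,\min\Big\{1,\frac{P}{M_0-m}\Big\}\Big).\tag{7}$$

**Result II.** *Let $C^2\ge m^2+4m_Z^2$, and define*

$$D=\mu^2-C^2,\qquad E=\sqrt{D^2+2aD+a^2S^2},\qquad M_C=\frac{CE+aS\mu}{D}.$$

*For all complex $M_1,M_2,\mu$ giving neutralino mass $m$ and chargino masses at least $C$,*

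$$|\mathcal A|\le F_{\rm II}=\max_{\mu>C}F\Big(\mu,\min\Big\{1,\frac{P}{M_C-m}\Big\}\Big).\tag{8}$$

*Every value in $(0,F_{\rm II}]$ is attained by such a model with real positive $M_1,M_2,\mu$.*

We begin the derivation by solving for the higgsino components. On a pure higgsino vector orthogonal to $k$, the matrix $\mathcal M$ multiplies the norm by $\mu$. Hence $\mu\ge m$. Split $z=z_++iz_-$ into real and imaginary parts, and likewise $\zeta$ and $h$. The higgsino rows of $\mathcal Mn=mn^*$ are

$$(\mu\sigma_1+\epsilon m)h_\epsilon=z_\epsilon k,\qquad \epsilon=\pm .$$

If $\mu=m$, they force $z=0$, because $k$ is not an eigenvector of $\sigma_1$. Then $\mathcal A=0$, so we may assume $\mu>m$ and $z\neq0$. The solution is $h_\epsilon=-z_\epsilon(\mu\tilde k+\epsilon mk)/\Delta$.

Let $P_\epsilon,\tilde P_\epsilon,N_\epsilon$ denote $P,\tilde P,N$ with $\mu$ replaced by $\epsilon\mu$. Then $k\cdot h_\epsilon=-\epsilon P_\epsilon z_\epsilon$, $\tilde k\cdot h_\epsilon=-\epsilon\tilde P_\epsilon z_\epsilon$ and $h_\epsilon^2=N_\epsilon z_\epsilon^2$. The amplitude, the normalization and the wino row become

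$$\mathcal A=2\sum_\epsilon(AP_\epsilon+B\tilde P_\epsilon)z_\epsilon^2,\tag{9}$$

$$1=\sum_\epsilon\big[(1+N_\epsilon)z_\epsilon^2+\rho(z_\epsilon-\zeta_\epsilon)^2\big],\tag{10}$$

$$M_2\zeta=m\zeta^*-k\cdot h=Y_+-iY_-,\qquad Y_\epsilon=m\zeta_\epsilon+P_\epsilon z_\epsilon .\tag{11}$$

Thus a complex model consists of two real ones, with opposite signs of $\mu$.

Next we exhibit models with $\mathcal A=F(\mu,\gamma)$. For $\mu>m$ and $0<\gamma\le1$, take

$$M_1=m+\frac{(1-a)P}{1-a\gamma},\qquad M_2=m+\frac P\gamma .\tag{12}$$

For $|\lambda|\le m$, $\det(\mathcal M-\lambda)$ is a nonzero multiple of $1-\Sigma(\lambda)\eta(\lambda)$, where

$$\Sigma=\frac{1-a}{M_1-\lambda}+\frac{a}{M_2-\lambda},\qquad \eta=\frac{1+S}{2(\mu-\lambda)}-\frac{1-S}{2(\mu+\lambda)} .$$

Both functions increase with $\lambda$, and $\Sigma>0$. Also $\Sigma(m)=1/P$ and $\eta(m)=P$. So $m$ is an eigenvalue, and none lies in $[-m,m)$: this state is the lightest neutralino. Its eigenvector is real and has $\zeta=\gamma z$ by (11). Eqs. (9) and (10) give $\mathcal A=F(\mu,\gamma)$.

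To prove the upper limits in Result I, we compare any model with a real one having the same ratio $|h|/|z|$. Since $N_-\le N_+$, there is a $\hat\mu\ge\mu$ with $\hat N=|h|^2/|z|^2$. Hats denote evaluation at $\hat\mu$. We have

$$P_\epsilon^2=N_\epsilon-\frac{\mu^2q^2}{\Delta^2},\qquad \tilde P_\epsilon^2=N_\epsilon-\frac{m^2q^2}{\Delta^2}.$$

The subtracted terms are independent of $\epsilon$ and decrease with $\mu$. Multiplying by $z_\epsilon^2$ and summing gives

$$|k\cdot h|\le\hat P|z|,\qquad |\tilde k\cdot h|\le\hat{\tilde P}|z| .$$

Hence $|\mathcal A|\le2(A\hat P+B\hat{\tilde P})|z|^2$. Eq. (10) gives $|z|^2\le1/(1+\hat N)$, which proves (6). If $|M_2|\ge M_0>m$, then (11) gives $|\zeta|\le\hat P|z|/(M_0-m)$. Keeping the $\rho$ term in (10) then proves (7).

The models (12) with $\gamma=1$ realize these values, provided their chargino is heavier than $m$. Write

$$F(\mu,1)=\frac{2(A+B\tilde P/P)}{P+1/P+\mu^2q^2/[\Delta(m+\mu S)]}.$$

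While $P>1$, the numerator does not decrease with $\mu$ and the denominator decreases. So the maximum has $P\le1$, and raising $\mu$ from there covers all of $(0,F_{\rm I}]$. At $x=m$ and $M_2=m+P$, the determinant (2) equals

$$m[P+2(1-a)m]+\mu S[2(1-a)m-(2a-1)P]+a^2S^2 .$$

This is at least $m(P+0.4m)+\mu S(0.4m-0.6P)$, which is positive if $P\le2m/3$. Otherwise $m\ge1$ and $P\le1$ imply $P>2/3$, $m<3/2$ and $\mu\le m+1/P<3$. The first term then exceeds 1 and the second exceeds $-0.6$, so the determinant is again positive. The heavier chargino has mass at least $\mu>m$, so the lighter one is above $m$ too. This completes Result I.

Result II is harder, because a phase can raise the chargino mass and so admit smaller $\mu$ or $|M_2|$. We show that this gain never outweighs the loss in the coupling.

Put $G=C^2-m^2\ge4$. The second row of $X$ has norm at least $C$, so $D\ge-2ac^2$. Since $E^2=(D+a)^2-a^2q^2$, it follows that

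$$D+a\ge aq,\qquad 0\le E\le D+a,\qquad \Delta=G+D\ge G-a\ge16/5 .\tag{13}$$

The determinant (2) is nonnegative at $x=C$. Multiply it by $|\zeta|^2$. By (11), $|M_2\zeta|^2=\sum Y_\epsilon^2$ and $|\zeta|^2{\rm Re}M_2=\sum\epsilon Y_\epsilon\zeta_\epsilon$. We obtain

$$Q_++Q_-\le0,\qquad Q_\epsilon=K_\epsilon\zeta_\epsilon^2-2(Dm-\epsilon aS\mu)P_\epsilon z_\epsilon\zeta_\epsilon-DP_\epsilon^2z_\epsilon^2,\tag{14}$$

where

$$K=C^2(D+2a)-a^2S^2,\qquad K_\epsilon=K-Dm^2+2\epsilon aS\mu m .$$

Define also $J=CE-Dm$ and $K_0=K+Dm^2-2mCE$. All the $K$'s are positive. Indeed $K\ge aC^2-a^2$, while $2S\mu m\le\mu^2+m^2$ and (13) give

$$K_+\ge K_-\ge(D+a)(G-a)+a^2q^2,\qquad K_0\ge(D+a)(C-m)^2+a(G-a).\tag{15}$$

From $DK+a^2S^2\mu^2=C^2E^2$ one finds by expansion

$$(Dm-\epsilon aS\mu)^2+DK_\epsilon=C^2E^2,\qquad J^2-a^2S^2\mu^2=DK_0,$$

$$JK_--CEK_0=m(J-aS\mu)^2 .\tag{16}$$

The first two identities imply, for $D\ne0$ and by continuity for $D=0$,

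$$u_\epsilon\equiv\frac{CE+Dm-\epsilon aS\mu}{K_\epsilon}=\frac{J-\epsilon aS\mu}{K_0},\qquad u_+=\frac{D}{J+aS\mu}.\tag{17}$$

For $D>0$ this says $u_+=1/(M_C-m)$. Set $\gamma=\min\{1,Pu_+\}$ and $\tau=1-\gamma\ge0$. We shall prove that $|\mathcal A|\le F(\mu,\gamma)$ at the model's own value of $\mu$.

Introduce

$$\ell=\frac{\mu-mS}{\mu+mS},\qquad p=\frac{P_-}{P},\qquad W=(m+\mu S)(\mu+mS).$$

Then $0<\ell<1$ and

$$\ell-p=\frac{2S\Delta}{W},\qquad \ell+p=\frac{2m\mu q^2}{W},\qquad N_-=\ell N-\frac{1-\ell}{\Delta}.\tag{18}$$

In particular $|P_-|\le\ell P$, and also $|\tilde P_-|=\ell\tilde P$. With $\ell_+=1$ and $\ell_-=\ell$, eq. (9) gives $|\mathcal A|\le2(AP+B\tilde P)\sum\ell_\epsilon z_\epsilon^2$. It therefore suffices to show that

$$\mathcal R\equiv1-(1+\rho\tau^2+N)\sum_\epsilon\ell_\epsilon z_\epsilon^2\ge0 .$$

Replace the leading 1 by (10), and use $(z_\epsilon-\zeta_\epsilon)^2\ge2\ell_\epsilon\tau z_\epsilon(z_\epsilon-\zeta_\epsilon)-\ell_\epsilon^2\tau^2z_\epsilon^2$. With (18) this gives

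$$\mathcal R\ge(1-\ell)\Big(1-\frac1\Delta+\rho\ell\tau^2\Big)z_-^2-2\rho\tau\sum_\epsilon\ell_\epsilon z_\epsilon(\zeta_\epsilon-\gamma z_\epsilon).\tag{19}$$

If $\tau=0$ we are done. From now on $\gamma=Pu_+$.

We control the last sum by adding the constraint (14) with a multiplier $\nu>0$, as in the S-procedure of quadratic optimization [14]. Maximizing over $\zeta_\epsilon$ and using (16),

$$2\ell_\epsilon z_\epsilon\zeta_\epsilon-\nu Q_\epsilon\le\frac{z_\epsilon^2}{K_\epsilon}\Big[\frac{\ell_\epsilon^2}{\nu}+2\ell_\epsilon P_\epsilon(Dm-\epsilon aS\mu)+\nu P_\epsilon^2C^2E^2\Big].$$

Choose $\nu=1/(PCE)$, or let $\nu\to\infty$ after summing if $E=0$. For $\epsilon=+$ the right side is exactly $2\gamma z_+^2$. Summing over $\epsilon$ therefore gives

$$2\sum_\epsilon\ell_\epsilon z_\epsilon(\zeta_\epsilon-\gamma z_\epsilon)\le(1-\ell)Zz_-^2,\qquad Z=\frac{P}{1-\ell}\Big[(\ell-p)^2\frac{CE}{K_-}+2\ell(pu_--u_+)\Big].\tag{20}$$

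It remains to estimate $Z$. By (16), $CE/K_-\le J/K_0$. Put $y=am-J=m(D+a)-CE$. Using (17) and $(1+p)S\mu=(1-p)m$, the bracket in (20) is at most

$$\frac{[2\ell(1-\ell)+\ell^2-p^2]\,y+am(\ell-p)^2}{K_0}.$$

Since $P/(1-\ell)=W/(2mS\Delta)$, eq. (18) turns this into

$$Z\le\frac{b_1y+b_0}{K_0},\qquad b_1=2\ell P+\frac{2\mu q^2}{W},\qquad b_0=\frac{2aS\Delta}{W}.$$

We use the elementary inequalities

$$W\ge S(\mu+m)^2,\qquad W\ge m\mu(1+S)^2,\qquad \ell\ge\max\Big\{\frac{\mu-m}{\mu+m},\frac{1-S}{1+S}\Big\},\qquad P\le\frac{2m}{\Delta}+\frac1{2m}.$$

They give $b_0\le2a\ell$ and $0\le b_1\le\ell(4m/\Delta+3/m)$.

If $y\le0$, then (15) gives $Z\le2\ell/(G-a)$. If $y>0$, note that $y\le m(D+a-E)\le maq$. Also

$$K_0=2my+H,\qquad H=(D+2a)G-a^2S^2\ge a(1+q)(G-a).$$

Since $3q+2\le\frac52(1+q)$, we get

$$b_1y+b_0\le\ell\Big[\frac{4my}{\Delta}+a(3q+2)\Big]\le\frac{5\ell}{2(G-a)}\,(2my+H).$$

In both cases $Z\le25\ell/32$. Eqs. (19) and (20) now give

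$$\mathcal R\ge(1-\ell)z_-^2\Big[\rho\ell\tau^2-\frac{25}{32}\rho\ell\tau+1-\frac1\Delta\Big].$$

The quadratic in $\tau$ has negative discriminant, because

$$\Big(\frac{25}{32}\Big)^2\ell<\frac{11}{16}\le\frac4\rho\Big(1-\frac1\Delta\Big).$$

This proves $|\mathcal A|\le F(\mu,\gamma)$.

We still have to discard $\mu\le C$, where $\gamma\le0$. Write

$$F=\frac{2[A(m+\mu S)+B(\mu+mS)]}{T/(1-a)+1+2mP},\qquad T=\Delta(1-2a\gamma+a\gamma^2).\tag{21}$$

For $D\le0$ we have $CE\le aS\mu$ and $|D|\le a$, so $0<J+aS\mu\le2a(m+\mu S)$. By (17), $2a|\gamma|\Delta\ge|D|$, and hence $T\ge G$. The numerator of (21) increases with $\mu$ and $P$ decreases. Thus $F(\mu,\gamma)\le F(C,0)$.

Just above $\mu=C$ one has $T=G-mD/(SC)+O(D^2)$, so $F$ initially increases. It tends to zero as $\mu\to\infty$. The maximum therefore exists at some $\mu>C$, which proves (8).

Finally, for $\mu>C$ the model (12) has $M_2\ge M_C$. The determinant (2) at $x=C$ is a quadratic in real $M_2$, with leading coefficient $D>0$ and larger root $M_C$. It is therefore nonnegative. The heavier chargino is above $C$, so the lighter one has mass at least $C$. Varying $\mu$ covers $(0,F_{\rm II}]$ and completes Result II.

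Several consequences follow in closed form. In the decoupling limit $F(\mu,1)\le P/\sqrt N$, and $N/P^2=1+\mu^2q^2/(m+\mu S)^2>2/(1+S)$. Hence

$$\sigma<\tfrac12(1+\sin2\beta)\,\sigma_0 .\tag{22}$$

The constant is optimal, since it is approached at $P^2=(1+S)/2$ as $m\to\infty$. For $\tan\beta\to\infty$ the maximum in (6) lies at $\mu^2=m^2+\sqrt2\,mm_Z$ and equals $2m/(2\sqrt2\,m+m_Z)$.

The models of [1,2] obey $M_1=\frac53\tan^2\theta_W\,M_2$. The first column of $\mathcal M$ gives $|M_1|^2\ge m^2-s_W^2m_Z^2$. So (7) applies to them with $\mu_0=m$ and $M_0=\frac35\rho\,(m^2-s_W^2m_Z^2)^{1/2}$, whenever $M_0>m$. At large $m$ this lowers (22) by a factor $s_W^2$.

For a heavy chargino, use $M_C\ge C$, $P\le1/(\mu-m)$ and $N\le1/(\mu-m)^2$ in (8). If also $C-m>\sqrt2\,m_W$, we find, with $m_Z$ restored,

$$\frac{F_\infty}{1+s_W^2m_Z^2/(C-m)^2}\le F_{\rm II}\le\frac{F_\infty}{1-2m_W^2/(C-m)^2},$$

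$$F_\infty=2s_W^2m_Z\,\frac{A(m+CS)+B(C+mS)}{C^2-m^2}.\tag{23}$$

Here $F_\infty$ is the familiar small-mixing bino amplitude at $\mu=C$. Eq. (23) shows that no wino admixture or phase can raise it by more than the stated factor.

A signal therefore sets an upper limit on the chargino mass. Take $m=300$ GeV, $\tan\beta=10$, $s_W^2=0.223$ and decoupled scalars. Then (23) places the largest chargino mass compatible with $\sigma=5\times10^{-48}\ {\rm cm}^2$ between 1.86 and 1.90 TeV.

To compare with the rates in [1] we use the same halo, with local density $\rho_\chi=0.3$ GeV/cm$^3$ and mean speed $\bar v<340$ km/s. The nuclear form factor is at most one. For a target of mass $m_T$, the reduced mass obeys $m_r^2\le mm_T/4$. With equal couplings to protons and neutrons, the rate per unit mass of ${}^{76}$Ge is then

$$R\le\frac{76^2\rho_\chi\bar v\,\sigma_0}{4m_N^2}\,\mathcal A^2\le0.065\,\mathcal A^2\ \text{events/kg/day}.\tag{24}$$

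Since $F_{\rm I}\le A+B$, a rate of 10 events/kg/day requires $A+B>12$. The high rates in [1] thus depend on their light, strongly coupled Higgs bosons. No neutralino composition can reproduce them with a single standard-model-like Higgs boson at 125 GeV.

Our upper limits do not use ${\rm b}\to{\rm s}\gamma$ or the relic density. They remain valid when either is imposed, or when the local density is scaled down as in [1]. Conversely, the models (12) fix only $M_1$, $M_2$ and $\mu$. In the limit of heavy charged Higgs bosons and sfermions, the supersymmetric ${\rm b}\to{\rm s}\gamma$ amplitudes [2] vanish. In that limit the decay excludes none of these models. The question of [1] then has a definite answer for the Higgs-exchange cross section with independent gaugino masses: the region above our curves is empty, and the region below them is filled.

We stress the limits of this statement. It concerns tree-level neutralino masses and couplings, and omits squark exchange and spin-dependent scattering. The extremal models need not have the observed thermal abundance. At finite $m_A$, their compatibility with ${\rm b}\to{\rm s}\gamma$ depends on a stop sector that we have not analyzed.

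There is also a window of chargino limits that we have not solved exactly. For $C^2<m^2+4m_Z^2$, eq. (6) still holds. So does (7) with $\mu_0=M_0=(C^2-2m_W^2\cos^2\beta)^{1/2}$, whenever this exceeds $m$. These limits need not be attained, and we do not know whether CP phases can raise the maximum in that window.
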